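\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\val}{val}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\Linear}{\mathcal L}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\title[Antipodal points in linear boundaries]{Antipodal points in linear boundaries of HNN-extensions and central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
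The linear boundary of a finitely generated group is a metric space of diameter at most $1$ that is built from the forward orbits $g^\infty$ of elements of infinite order. Kr\"on, Lehnert and Stein proved that the antipodal points $g^\infty$ and $g^{-\infty}$ are never closer than $\sqrt{1/2}$, and found a Cayley graph in which their distance is at most $\sqrt{12/17}$.

We show that $\sqrt{1/2}$ is the optimal constant. It is attained, for every finite generating set, in an explicit group with five generators and four relations.

Moreover, for each $\sigma\in[1/2,1]$ we construct a finitely generated group whose linear boundary consists of just two antipodal points, which have distance $\sqrt\sigma$ for every finite generating set. This determines all possible antipodal distances and all possible diameters. It also refutes the suggestion that every forward orbit has distance $1$ from some other one.
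\end{abstract}

\maketitle

\section{Introduction}

An element $g$ of infinite order in a hyperbolic group determines two points of the Gromov boundary, and its positive and negative powers leave the identity in opposite directions. In an arbitrary finitely generated group the subgroup $\langle g\rangle$ may be distorted, and there may be shortcuts between its two ends. The linear boundary of Kr\"on, Lehnert, Seifter and Teufl~\cite{kst} provides a way of measuring the angle between these ends. In this paper we determine which angles occur.

We recall the definition. Let $G$ be generated by the finite set $X$, and write $|g|_X$ for the word length and $d$ for the word metric. The \emph{forward orbit} of an element $g$ of infinite order is $g^\infty=\{g^n:n\in\NN\}$, and we put $g^{-\infty}=(g^{-1})^\infty$. For $\alpha>0$ and $c\in\NN$, the \emph{$(\alpha,c)$-cone} around $g^\infty$ is
\[
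\{v\in G: d(v,g^n)\le\alpha|g^n|_X+c\text{ for some }n\in\NN\}.
\]
Let $s_X(g^\infty,h^\infty)$ be the infimum of those $\alpha$ for which, with a suitable $c$, each of the two forward orbits lies in the $(\alpha,c)$-cone around the other. Then $t_X=\sqrt{s_X}$ is a pseudometric with values in $[0,1]$. Identifying points at distance $0$ and completing, one obtains the \emph{linear boundary} $\Linear G$. Its topology does not depend on $X$, but the distances in general do; see~\cite{kst}.

\medskip

Kr\"on, Lehnert and Stein~\cite[Theorem~1.2]{kls} proved that
\begin{equation}\label{eq:kls}
t_X(g^\infty,g^{-\infty})\ge\sqrt{1/2}
\end{equation}
for all $G$, $X$ and $g$. They also showed that a variant of the Baumslag--Gersten group, with its standard generators, has a pair of antipodal points at distance at most $\sqrt{12/17}$. The infimum over all groups is recorded as unknown in~\cite{kst}, and we are not aware of any later improvement of either bound. Our first result closes the gap, and does so regardless of the generators.

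\begin{theorem}\label{thm:fp}
In the group
\[
G=\left\langle a,b_2,b_6,x,y\;\middle|\;
\begin{array}{ll}
b_2^{-1}ab_2=a^2, & b_6^{-1}ab_6=a^6,\\
x^{-1}b_2x=b_2^2, & y^{-1}b_2y=b_6
\end{array}\right\rangle
\]
we have $t_X(a^\infty,a^{-\infty})=\sqrt{1/2}$ for every finite generating set $X$.
\end{theorem}

The proof is elementary and occupies Sections~\ref{sec:fp} and~\ref{sec:sparse}. The group is a modification of the one that is used in~\cite[Section~3]{kls} to separate forward from backward equivalence. The idea is that $a^{2^M}$ and $a^{6^M}$ are equally cheap, since $b_2$ and $b_6$ are conjugate, whereas a large integer cannot have a sparse expansion in both bases. The latter principle is familiar from the work of Senge and Straus~\cite{ss}. We need only an easy instance of it, which we prove directly.

\medskip

Once the two extreme distances are known to occur, one would like to know about the values in between. One may also hope that a point of the boundary always has a metric antipode, even when this is not the algebraic one. Indeed, it is suggested in~\cite{kls}, after Theorem~1.2, that
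\begin{equation}\label{eq:conj}
\max_{h}t_X(g^\infty,h^\infty)=1
\end{equation}
might hold for all elements $g$ of infinite order in all finitely generated groups. Our second result settles both matters.

\begin{theorem}\label{thm:two}
For every $\sigma\in[1/2,1]$ there is a finitely generated group $G$ with a central element $z$ of infinite order such that
\begin{enumerate}[(a)]
\item $G/\langle z\rangle$ is a torsion group and $\Linear G=\{z^\infty,z^{-\infty}\}$, and
\item $t_X(z^\infty,z^{-\infty})=\sqrt\sigma$ for every finite generating set $X$ of $G$.
\end{enumerate}
\end{theorem}

Together with~\eqref{eq:kls}, this has the following immediate consequence.

\begin{corollary}
The distances between antipodal points in linear boundaries of finitely generated groups form exactly the interval $[\sqrt{1/2},1]$. So do the diameters of non-empty linear boundaries. There is a group in which the left-hand side of~\eqref{eq:conj} equals $\sqrt{1/2}$ for all $g$ of infinite order and all $X$.
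\end{corollary}

Theorem~\ref{thm:two} is proved in Sections~\ref{sec:two} to~\ref{sec:step}. Olshanskii's realization theorem for length functions (see~\cite{os}) is not sufficient here, because it prescribes lengths only up to multiplicative constants. We obtain $G/\langle z\rangle$ as a limit of hyperbolic groups, following the construction of torsion groups by Gromov and Olshanskii~\cite{ol}. Central extensions of such limits were used by Olshanskii, Osin and Sapir~\cite{oos} in their study of asymptotic cones. What we add is an asymptotically exact control of lengths in the centre, for all generating sets at once.

There are only countably many finitely presented groups, so the groups of Theorem~\ref{thm:two} cannot be chosen finitely presented for all $\sigma$. Our methods leave the following question open.

\begin{problem}
Does~\eqref{eq:conj} hold in every finitely presented group?
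\end{problem}

We close with some notation. The length of a word $w$ is $\ell(w)$, while $|w|_X$ is the length of the element it represents. We write $v=_Gw$ if two words represent the same element of $G$. For HNN-extensions, Britton's Lemma and classical small cancellation theory we refer to~\cite{ls}, and for the basic properties of hyperbolic groups to~\cite{bh}.

\section{The smallest distance between $g^\infty$ and $g^{-\infty}$}\label{sec:fp}

In this section we reduce Theorem~\ref{thm:fp} to two lemmas. We begin with a criterion that serves for both of our theorems.

\begin{lemma}\label{lem:crit}
Let $g$ be an element of infinite order in a group with finite generating set $X$, and let $\sigma>0$.
\begin{enumerate}[(a)]
\item Suppose that for every large $n$ there is an $N>n$ with $|g^N|_X\le(\sigma+o(1))|g^{N-n}|_X$, as $n\to\infty$. Then $s_X(g^\infty,g^{-\infty})\le\sigma$.
\item Suppose that there are $n_i\to\infty$ and $\eps_i\to0$ with $|g^{N-n_i}|_X\le(1/\sigma+\eps_i)|g^N|_X$ for all $N\ge n_i$. Then $s_X(g^\infty,g^{-\infty})\ge\sigma$.
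\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(g^{-n},g^m)=d(g^n,g^{-m})=|g^{n+m}|_X$. So each of the two cone conditions says that for every $n$ there is an $N$ with $N-n\in\NN$ and
\[
|g^N|_X\le\alpha|g^{N-n}|_X+c.
\]
In the situation of (a) this holds for every $\alpha>\sigma$, since finitely many $n$ can be dealt with by enlarging $c$. In the situation of (b), apply the condition to $n=n_i$. As balls are finite, the corresponding lengths $|g^N|_X$ tend to infinity, and it follows that $1\le\alpha/\sigma$.
\end{proof}

The bound~\eqref{eq:kls} of~\cite{kls} is the case of (b) in which the $n_i$ are chosen such that $|g^N|_X\ge|g^{n_i}|_X$ for all $N\ge n_i$.

Until the end of Section~\ref{sec:sparse}, let $G$ be the group of Theorem~\ref{thm:fp}, and fix a finite generating set $X$. Note that
\[
V=\langle a,b_2,b_6\mid b_2^{-1}ab_2=a^2,\ b_6^{-1}ab_6=a^6\rangle
\]
is an HNN-extension of $\langle a\rangle\cong\ZZ$ with two stable letters, and that $G$ is an HNN-extension of $V$ with stable letters $x$ and $y$. In particular, $a$ has infinite order.

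We shall not determine any geodesics. Instead, we compare all lengths with
\[
f(K):=\min\{|b_2^M|_X:M\ge K\},\qquad K=1,2,\dots
\]
All we need to know about this function is that
\begin{equation}\label{eq:f}
f(K)=\Theta(\log K).
\end{equation}
The upper bound follows from $b_2^{2^j}=x^{-j}b_2x^j$. For the lower bound, let $G$ act on $\QQ$ so that $a$ and $y$ act trivially, $b_2$ and $b_6$ act by $\xi\mapsto\xi+1$, and $x$ acts by $\xi\mapsto\xi/2$. A word of length $r$ in these five generators moves $0$ by at most $r2^r$, and passing to $X$ changes lengths by a bounded factor.

\begin{definition}
Let $1\le D\le H$ be integers. An integer $m$ is \emph{$(D,H)$-sparse} if
\[
Dm=A+Bq^i+Cq^j
\]
for some $q\in\{2,6\}$ and integers $0\le i\le j$ and $A,B,C$ with $|A|+|B|+|C|\le H$.
\end{definition}

\begin{lemma}\label{lem:short}
There is a positive integer $\kappa$, depending only on $X$, with the following property. If $K\ge1$ and $|a^m|_X<4f(K)-\kappa$, then $m$ is $(12^{RK},R\cdot144^{RK})$-sparse, where $R=4\kappa f(K)$.
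\end{lemma}

\begin{lemma}\label{lem:arith}
Let $H\ge2$, $1\le D\le H$, $n\ge H^{10}$ and $2^M\ge n^{30}$. Then at least one of $2^M-n$ and $6^M-n$ is not $(D,H)$-sparse.
\end{lemma}

Both lemmas are proved in the next section. Here is how the theorem follows from them.

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
By~\eqref{eq:kls}, it is enough to verify the hypothesis of Lemma~\ref{lem:crit}(a) with $\sigma=1/2$. Let $n$ be large, and set
\[
K:=\left\lfloor\frac{\log n}{(\log\log n)^2}\right\rfloor,\quad R:=4\kappa f(K),\quad D:=12^{RK},\quad H:=R\cdot144^{RK}.
\]
By~\eqref{eq:f} we have $f(K)=\Theta(\log\log n)$. Hence $\log H=o(\log n)$, and so $n\ge H^{10}$.

Choose $M_0\ge K$ with $|b_2^{M_0}|_X=f(K)$. Let $j\ge0$ be minimal with $2^jK\ge30\log_2n$, and put $M:=2^jM_0$. Then $2^M\ge n^{30}$ and $j=O(\log\log\log n)$. The identities
\[
b_2^M=x^{-j}b_2^{M_0}x^j,\qquad b_6^M=y^{-1}b_2^My,\qquad a^{p^M}=b_p^{-M}ab_p^M
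\]
show that
\[
|a^{p^M}|_X\le(2+o(1))f(K)\qquad\text{for both }p\in\{2,6\}.
\]
By Lemma~\ref{lem:arith} we can pick $N\in\{2^M,6^M\}$ such that the positive integer $N-n$ is not $(D,H)$-sparse. Lemma~\ref{lem:short} now gives $|a^{N-n}|_X\ge4f(K)-\kappa$. Therefore $|a^N|_X\le(1/2+o(1))|a^{N-n}|_X$.
\end{proof}

\section{Short words represent sparse powers}\label{sec:sparse}

We now supply the two missing proofs.

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Express each letter of $X$ by a word in $a,b_2,b_6,x,y$. We call these words and their inverses \emph{blocks}, and we take $\kappa$ at least as large as their lengths. Substituting the blocks into a geodesic word for $a^m$, we obtain a word $w$ that consists of $|a^m|_X$ blocks. Thus $\ell(w)\le R$.

If $w$ contains $x^{\pm1}$ or $y^{\pm1}$, then by Britton's Lemma it has a pinch, that is, a subword $x^{\mp1}ux^{\pm1}$ or $y^{\mp1}uy^{\pm1}$ in which $u$ is free of stable letters and represents an element of the appropriate associated subgroup. A pinch represents a power of $b_2$ or of $b_6$. Replace it by a single symbol for this element of $V$, and repeat until no stable letter is left. Each symbol of the final word stems from a subword of $w$. So there is a factorization
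\[
w=w_1w_2\cdots w_r,\qquad r\le R,
\]
in which each $w_l$ is a letter $a^{\pm1}$ or represents a power $b_p^M$ with $p\in\{2,6\}$. In the latter case we say that $w_l$ has \emph{type} $p$ and \emph{exponent} $M$, and we call it \emph{long} if $|M|\ge K$.

A long factor represents an element of $X$-length at least $f(K)-2|y|_X$. It consists of complete blocks and at most two incomplete ones. So, if $\kappa$ is large enough in terms of $X$, it contains at least $f(K)-\kappa/4$ complete blocks. By our assumption on $m$, there are at most three long factors.

Let $e_p(l)$ be the sum of the exponents of the factors of type $p$ among $w_1,\dots,w_l$. The exponent sum of $b_p$ is a homomorphism on $V$, so $e_p(0)=e_p(r)=0$. The group $V$ acts on $\QQ$, with $a$ acting by $\xi\mapsto\xi+1$ and $b_p$ by $\xi\mapsto\xi/p$. Computing the image of $0$ under $a^m=w_1\cdots w_r$, we find
\begin{equation}\label{eq:m}
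m=\sum_{l\,:\,w_l=a^{\pm1}}\pm\,2^{-e_2(l)}6^{-e_6(l)}.
\end{equation}

Write $\{2,6\}=\{q,q'\}$, where at most one long factor has type $q'$. Before the first and after the last long factor of type $p$ we have $|e_p(l)|\le RK$, and between two consecutive ones $e_p$ varies by at most $RK$. Hence $|e_{q'}(l)|\le RK$ for all $l$, and there are integers $i\le j$ such that each $-e_q(l)$ is within $RK$ of one of $0,i,j$. After multiplication by $12^{RK}$, each summand in~\eqref{eq:m} is therefore one of $1,q^i,q^j$ times an integer of absolute value at most $144^{RK}$. This gives
\[
12^{RK}m=A+Bq^i+Cq^j,\qquad |A|+|B|+|C|\le R\cdot144^{RK}.
\]
Finally, if $i$ or $j$ is negative, then the terms with negative exponent add up to an integer. We absorb it into $A$, which does not increase $|A|+|B|+|C|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arith}]
We repeatedly use that for $q\in\{2,6\}$ the number $q^j$ is divisible by $2^j$, and that $2^j\ge(q^j)^{1/3}$. Note also that $H\le n/2$.

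Suppose that $p\in\{2,6\}$ and that $D(p^M-n)=A+Bq^i+Cq^j$ is a sparse representation. Then $Hq^j\ge n^{30}-n$, so $q^j\ge n^{29}$. Hence $k:=\min\{M,j\}$ satisfies $2^k\ge n^9$. The number $U:=Dn+A$ lies between $n/2$ and $n^2$, and
\begin{equation}\label{eq:U}
U+Bq^i=Dp^M-Cq^j
\end{equation}
is divisible by $2^k$. Thus $2^{\min\{i,k\}}$ divides $U$, which forces $2^i\le n^2$ and $q^i\le n^6$. It follows that $|U+Bq^i|\le n^2+n^7<2^k$, so both sides of~\eqref{eq:U} vanish. If $p\ne q$, then $Dp^M=Cq^j$ implies that $3^k$ divides one of the non-zero integers $C$ and $D$, which are too small for this. So $p=q$ and $Dn+A=-Bp^i$.

If both $2^M-n$ and $6^M-n$ were sparse, we would therefore have
\[
Dn+A=-B\cdot2^i\quad\text{and}\quad Dn+A'=-B'\cdot6^{i'}
\]
with $|A|,|A'|,|B|,|B'|\le H$. Here $B\ne0$, and both $2^i$ and $6^{i'}$ are at least $n/(2H)\ge H^8$. So $A-A'$ is divisible by $2^{\min\{i,i'\}}\ge H^{8/3}>2H$, whence $A=A'$. But then $3^{i'}$ divides $B$, although $3^{i'}>H$.
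\end{proof}

\section{Boundaries with two points}\label{sec:two}

The rest of the paper is concerned with Theorem~\ref{thm:two}. We shall pass through an infinite sequence of hyperbolic groups. At each stage we give one more element finite order, and we add further relators, which in the central extension become huge powers of $z$. In this section we state the lemma that describes a single stage and derive the theorem from it.

An \emph{alphabet} for a group $Q$ is a finite set $X$ with a map to $Q$ whose image generates $Q$. If $E$ is a central extension of $Q$, then $Q$ acts on $E$ by conjugation. An \emph{equivariant lift} of a normal subgroup $\cK$ of $Q$ is a $Q$-equivariant homomorphism $\cK\to E$ that lifts the inclusion $\cK\to Q$. Given $\cK$ and two words $v,v'$ over $X$, we write $v\approx v'$ if they are equal in every central extension of $Q/\cK$, however the letters of $X$ are lifted to it.

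Given positive integers $a_0,\dots,a_J$, called \emph{weights}, we put
\[
\|\bc\|:=\sum_{j=0}^Ja_j|c_j|\qquad\text{for }\bc=\sum_{j=0}^Jc_j\be_j\in\ZZ^{J+1}.
\]

\begin{lemma}\label{lem:step}
Let $Q$ be a non-elementary hyperbolic group, let $h\in Q$, and let $\cX$ be a finite set of alphabets for $Q$. Let weights $a_0,\dots,a_J$ and numbers $0<\eps\le1/4$ and $\rho\ge1$ be given. Then there is a normal subgroup $\cK$ of $Q$ such that $Q/\cK$ is non-elementary hyperbolic, $h$ has finite order in $Q/\cK$, and $\cK$ has an equivariant lift to every central extension of $Q$ by $\ZZ$.

Moreover, there are a homomorphism $\psi\colon\cK\to\ZZ^{J+1}$, invariant under conjugation by $Q$, and for each $X\in\cX$ a number $W_X\ge\rho$ and words $\omega_0,\dots,\omega_J$ over $X$, with the following properties.
\begin{enumerate}[(a)]
\item Every $g\in\cK\setminus\{1\}$ satisfies $|g|_X\ge(1-\eps)W_X\max\{1,\|\psi(g)\|\}$.
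\item The word $\omega_j$ represents an element of $\cK$, with $\psi(\omega_j)=\be_j$ and $\ell(\omega_j)\le(1+\eps)a_jW_X$.
\item Let $v$ be a word over $X$ with $\ell(v)\le\rho W_X$ that represents an element of $\cK$. If $\psi(v)=0$, there is a word $v'\approx v$ with $v'=_Q1$. If the $\be_0$-coordinate of $\psi(v)$ is positive, there is a word $v'\approx v\omega_0^{-1}$. In both cases $v'$ can be chosen with $\ell(v')\le(1+\eps)\ell(v)$.
\end{enumerate}
\end{lemma}

Parts (a) and (b) say that the costs of different relators add up. Part (c) says that a relator can be removed from a short word almost for free. The lemma is proved in Section~\ref{sec:step}.

For $\sigma=1$ the group $\ZZ$ satisfies Theorem~\ref{thm:two}. So fix $\sigma\in[1/2,1)$, and put $\theta:=1/\sigma-1\in(0,1]$. We number the stages by $i=4,5,\dots$ At stage $i$ we take $J=i^2$ and $a_0=\lceil\theta i\rceil$. The indices $1,\dots,J$ are divided into $i$ \emph{packets} of size $i$, and the weights in each packet are $i,i+1,\dots,2i-1$. Set
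\[
\Lambda(\bc):=\sum_{j=1}^Ja_jc_j.
\]
The reason for this choice is the following observation.

\begin{lemma}\label{lem:vector}
At stage $i$, for every $\bc\in\ZZ^{J+1}\setminus\{0\}$ there is a $\bc^*\in\ZZ^{J+1}$ with
\[
\Lambda(\bc^*)>\Lambda(\bc),\qquad\|\bc^*\|\le\|\bc\|+i,\qquad\|\bc^*\|\le\sigma\,\frac{i+1}{i-1}\,\|\bc^*-\bc\|.
\]
\end{lemma}

\begin{proof}
If $\bc$ is a multiple of $\be_0$, take $\bc^*=\be_j$ with $j\ge1$ and $a_j=i$. Then $\|\bc^*-\bc\|\ge i+\theta i=\|\bc^*\|/\sigma$.

Otherwise $\|\bc\|\ge i$. Some packet contributes at most $\|\bc\|/i$ to $\|\bc\|$. Every integer that is at least $i$ is a sum of numbers from $\{i,\dots,2i-1\}$. So there is a non-negative vector $\bc^*$, supported in this packet, with $\Lambda(\bc^*)=\|\bc^*\|=\|\bc\|+1$. Then $\|\bc^*\|\le(1+1/i)\|\bc\|$ and $\|\bc^*-\bc\|\ge2(1-1/i)\|\bc\|$. As $\sigma\ge1/2$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
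The powers of $z$ that are used at one stage will depend on the lengths at the next stage. We therefore construct all the hyperbolic groups first, and their central extensions afterwards.

\smallskip
\emph{The quotients.} Let $Q_4$ be free of rank two, and let $E_4:=Q_4\times\langle z\rangle$ with $z$ of infinite order. Let $h_4,h_5,\dots$ be a list of the elements of $Q_4$. Let $X_4,X_5,\dots$ be a list of the finite subsets of $E_4$, starting with a generating set.

Suppose that the quotient $Q_i$ of $Q_4$ has been defined. Let $\cX_i$ consist of those of $X_4,\dots,X_i$ whose image generates $Q_i$. Apply Lemma~\ref{lem:step} to $Q_i$, the image of $h_i$, the set $\cX_i$ and the weights of stage $i$, with $\eps=1/i$ and with a number $\rho_i\ge100i$. We obtain $\cK_i$, $\psi_i$, numbers $W_{i,X}$ and words $\omega_{i,j}$, the latter also depending on $X$. Put
\[
Q_{i+1}:=Q_i/\cK_i,\qquad T_i:=\rho_i\max_{X\in\cX_i}W_{i,X}.
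\]
For $i>4$ we require in addition that $\rho_i\ge2T_{i-1}$. Note that $\cX_i\subseteq\cX_{i+1}$ and $T_i\le T_{i+1}$. The direct limit $Q_\infty$ of the $Q_i$ is a torsion group. For $X\in\cX_i$ and $j>i$, Lemma~\ref{lem:step}(a) shows that the non-trivial elements of $\cK_j$ have $X$-length greater than $T_i$. Hence, for words $v$ over $X\in\cX_i$,
\begin{equation}\label{eq:inj}
\text{if }\ell(v)\le T_i\text{ and }v=_{Q_\infty}1,\text{ then }v=_{Q_{i+1}}1.
\end{equation}

\smallskip
\emph{The extensions.} An \emph{$i$-loop} is a word $v$ over some $X\in\cX_i$ with $\ell(v)\le T_{i+1}$ and $v=_{Q_{i+1}}1$. There are finitely many $i$-loops, and each of them represents an element of $\cK_i$.

Suppose that we have a quotient $E_i$ of $E_4$ in which $z$ has infinite order and $E_i/\langle z\rangle=Q_i$. Choose an equivariant lift $\eta_i\colon\cK_i\to E_i$. For an $i$-loop $v$, define $r_i(v)\in\ZZ$ by $v=_{E_i}\eta_i(v)z^{r_i(v)}$. Choose a positive integer $B_i$, larger than $B_{i-1}$ if $i>4$, such that
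\[
|r_i(v)|\le B_i\quad\text{and}\quad\|\psi_i(v)\|\le B_i\qquad\text{for all $i$-loops }v.
\]
With $q:=4B_i$, define the homomorphism $\varphi_i\colon\ZZ^{J+1}\to\ZZ$ by
\[
\varphi_i(\bc):=q\left(c_0+c_1q+\dots+c_Jq^J+\Lambda(\bc)q^{J+1}\right).
\]
If $0<\|\bc\|\le3B_i$, then all $|c_j|<q$, so the last non-zero term in the bracket outweighs the sum of the others. For such $\bc$ we thus have
\begin{equation}\label{eq:phi}
|\varphi_i(\bc)|\ge4B_i,\qquad\text{and}\qquad\varphi_i(\bc)\ge4B_i\ \text{ if }\Lambda(\bc)>0.
\end{equation}
The map $g\mapsto\eta_i(g)z^{-\varphi_i(\psi_i(g))}$ is again an equivariant lift of $\cK_i$. Its image is therefore a normal subgroup of $E_i$ that meets $\langle z\rangle$ trivially. Let $E_{i+1}$ be the quotient by this subgroup. Then $z$ has infinite order in $E_{i+1}$, and $E_{i+1}/\langle z\rangle=Q_{i+1}$.

Let $G$ be the direct limit of the $E_i$. Then $z$ is central of infinite order in $G$, and $G/\langle z\rangle=Q_\infty$. Every $g\in G$ of infinite order satisfies $g^k=z^l$ for some $k>0$ and $l\ne0$. So $g^\infty$ is at finite Hausdorff distance from $z^\infty$ or from $z^{-\infty}$, and defines the same point of $\Linear G$. This proves part (a) of the theorem.

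\smallskip
\emph{Values of loops.} An $i$-loop $v$ represents the element $z^{\val(v)}$ of $G$, where
\begin{equation}\label{eq:val}
\val(v)=\varphi_i(\psi_i(v))+r_i(v).
\end{equation}
In particular $\val(\omega_{i,0})\ge3B_i$, and by~\eqref{eq:phi},
\begin{equation}\label{eq:zero}
\psi_i(v)=0\quad\text{if and only if}\quad|\val(v)|\le B_i.
\end{equation}
Every $i$-loop $v$ is also an $(i+1)$-loop with $\psi_{i+1}(v)=0$, so that $|\val(v)|\le B_{i+1}$.

Now take any finite generating set of $G$ and lift it to a finite set $X\subseteq E_4$. As $Q_4$ is finitely generated, $X\in\cX_i$ for all large $i$, and we consider only such $i$. From now on all words are over $X$, and $|\cdot|$ is the word length in $G$. Write $W_i:=W_{i,X}$ and $\Omega_i:=(i+1)W_{i+1}$. Then
\[
iW_i\le\Omega_i\qquad\text{and}\qquad100\,\Omega_i\le\rho_{i+1}W_{i+1}\le T_{i+1}.
\]
We claim that
\begin{equation}\label{eq:descent}
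\begin{gathered}
\text{if }|n|\le B_{i+1}\text{ and }|z^n|\le50\,\Omega_i,\text{ then there is an $i$-loop $v'$}\\
\text{with }\val(v')=n\text{ and }\ell(v')\le(1+1/i)|z^n|.
\end{gathered}
\end{equation}
Indeed, a geodesic word $v$ for $z^n$ is an $(i+1)$-loop by~\eqref{eq:inj}, and $\psi_{i+1}(v)=0$ by~\eqref{eq:zero}. Lemma~\ref{lem:step}(c) at stage $i+1$ provides a word $v'$ of the required length that is trivial in $Q_{i+1}$ and equal to $v$ in $E_{i+2}$. This proves~\eqref{eq:descent}.

\smallskip
\emph{The upper bound.} We verify the hypothesis of Lemma~\ref{lem:crit}(a). Given a large $n$, let $i$ be such that $B_i<n\le B_{i+1}$.

Suppose first that $|z^n|\ge6\Omega_i$. Then we take $N:=\val(\omega_{i+1,0})>n$. We have $|z^N|\le2\Omega_i$, and so $|z^{N-n}|\ge4\Omega_i\ge|z^N|/\sigma$.

Suppose now that $|z^n|<6\Omega_i$. By~\eqref{eq:descent}, $n$ is the value of an $i$-loop $v$ of length at most $\frac{15}2\Omega_i$. The vector $\bc:=\psi_i(v)$ is non-zero by~\eqref{eq:zero}, and $\|\bc\|W_i\le10\,\Omega_i$ by Lemma~\ref{lem:step}(a). Take $\bc^*$ from Lemma~\ref{lem:vector}, and put $v^*:=\prod_j\omega_{i,j}^{c_j^*}$. Then
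\begin{equation}\label{eq:vstar}
\ell(v^*)\le(1+1/i)\|\bc^*\|W_i\le14\,\Omega_i,
\end{equation}
so $v^*$ is an $i$-loop with $\psi_i(v^*)=\bc^*$. Let $N:=\val(v^*)$. Since $\Lambda(\bc^*-\bc)>0$, it follows from~\eqref{eq:phi} and~\eqref{eq:val} that $N>n$. Moreover, $N-n\le B_{i+1}$ and $|z^{N-n}|\le20\,\Omega_i$. So by~\eqref{eq:descent}, $N-n$ is the value of an $i$-loop $v'$ with $\ell(v')\le(1+1/i)|z^{N-n}|$. By~\eqref{eq:val},
\[
|\varphi_i(\psi_i(v')+\bc-\bc^*)|=|r_i(v^*)-r_i(v)-r_i(v')|\le3B_i,
\]
and thus $\psi_i(v')=\bc^*-\bc$ by~\eqref{eq:phi}. Now Lemma~\ref{lem:step}(a) yields
\[
(1+1/i)|z^{N-n}|\ge(1-1/i)\|\bc^*-\bc\|W_i.
\]
Comparing this with~\eqref{eq:vstar} and using Lemma~\ref{lem:vector}, we obtain $|z^N|\le(\sigma+O(1/i))|z^{N-n}|$. Hence $s_X(z^\infty,z^{-\infty})\le\sigma$.

\smallskip
\emph{The lower bound.} We apply Lemma~\ref{lem:crit}(b) with $n_i:=\val(\omega_{i,0})\ge3B_i$. Note that $|z^{n_i}|\le(1+1/i)\lceil\theta i\rceil W_i$. Let $N\ge n_i$. If $|z^N|\ge(i-1)W_i$, then
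\[
|z^{N-n_i}|\le|z^N|+|z^{n_i}|\le(1+\theta+O(1/i))|z^N|,
\]
which is what we need, as $1+\theta=1/\sigma$.

Otherwise, let $v$ be a geodesic word for $z^N$. It is an $i$-loop by~\eqref{eq:inj}, and $\|\psi_i(v)\|<i$ by Lemma~\ref{lem:step}(a). So $\psi_i(v)=c_0\be_0$ for some $c_0$. Since $4B_ic_0+r_i(v)=N\ge3B_i$, we have $c_0>0$. Lemma~\ref{lem:step}(c) now shows that $|z^{N-n_i}|\le(1+1/i)|z^N|$. Hence $s_X(z^\infty,z^{-\infty})\ge\sigma$, and part (b) of the theorem follows.
\end{proof}

\section{The words $w_j$ have small cancellation}\label{sec:words}

In this section we choose the relators for Lemma~\ref{lem:step}, and we show how one of them can be split off from any word that represents a non-trivial element of their normal closure. We keep the notation of that lemma. If $h$ has finite order, we replace it by any element of infinite order.

Let $P_2$ be the maximal virtually cyclic subgroup of $Q$ that contains $h$. It is quasiconvex and almost malnormal. Replacing $h$ by a power, we may assume that $\langle h\rangle$ is normal in $P_2$. Recall that a family $\{P_i\}$ of subgroups is \emph{almost malnormal} if $gP_ig^{-1}\cap P_{i'}$ is finite unless $i=i'$ and $g\in P_i$. The next lemma is known (compare~\cite[Theorem~B.1]{moy}), and we include its short derivation from~\cite{dgo}.

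\begin{lemma}\label{lem:free}
There is a quasiconvex subgroup $P_1=F\times\Phi$ of $Q$, with $F$ free of rank $J+4$ and $\Phi$ finite, such that $\{P_1,P_2\}$ is almost malnormal.
\end{lemma}

\begin{proof}
By~\cite[Theorem~6.14]{dgo}, for every $r$ the group $Q$ has a hyperbolically embedded subgroup that is the direct product of a free group of rank $r$ and a finite group $\Phi$. Such a subgroup is almost malnormal and undistorted~\cite[Section~4]{dgo}, hence quasiconvex. Take $r=2(J+4)$, and write the free group as $F*F'$ with factors of equal rank. Then $\{F\times\Phi,F'\times\Phi\}$ is an almost malnormal family of quasiconvex subgroups. So at most one of its two members contains a conjugate of a non-trivial power of $h$. Let $P_1$ be a member that does not.
\end{proof}

Let $b,y_0,\dots,y_J$ be part of a basis of $F$, so that two basis elements remain unused. Fix a finite generating set $\cA$ of $Q$ that contains this basis and $h$. The reduced words in the basis of $F$ and the powers of $h$ are quasi-geodesic words over $\cA$, with uniform constants.

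We use Olshanskii's version of Greendlinger's Lemma~\cite[Lemma~6.6]{ol} (see also~\cite[Lemma~4.4]{osin}), which we state without diagrams.

\begin{theorem}[Olshanskii]\label{thm:green}
Fix a hyperbolic group $Q$, a finite generating set $\cA$, and quasi-geodesic constants. For every sufficiently small $\mu>0$ there are numbers $\eps_0$ and $\rho_0$ with the following property. Let $\cR$ be a set of words over $\cA$ that is closed under inversion and cyclic shifts, and whose members are quasi-geodesic with the given constants and have length at least $\rho_0$. Assume the following.
\begin{itemize}
\item[$(*)$] If $U$ and $U'$ are prefixes of $R,R'\in\cR$, respectively, with $\max\{\ell(U),\ell(U')\}\ge\mu\ell(R)$, and if $U'=_QYUZ$ for words $Y,Z$ of length at most $\eps_0$, then $YRY^{-1}=_QR'$.
\end{itemize}
Then every geodesic word over $\cA$ that represents a non-trivial element of the normal closure of $\cR$ has a subword equal in $Q$ to $YUZ$, where $\ell(Y),\ell(Z)\le\eps_0$ and $U$ is a prefix of some $R\in\cR$ with $\ell(U)>(1-23\mu)\ell(R)$.
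\end{theorem}

Fix such a $\mu$ with $\mu\le\eps/200$, and fix an integer $k\ge1/\mu$. For a large integer $L$ and $0\le j\le J$, put
\[
w_j:=\prod_{l=1}^{k}b^{a_jL}\,y_j^{2l-1}\,b^{-a_jL}\,y_j^{2l}.
\]
Observe that $w_j$ becomes freely trivial when the letters $y_j$ are deleted, and that the number of these letters does not depend on $L$. This will be the source of Lemma~\ref{lem:step}(c).

Let $\cR$ consist of $h^{\pm2L^3}$ and the cyclic shifts of the words $w_j^{\pm1}$, and let $\cK$ be the normal closure of $\cR$ in $Q$. From here on, all asymptotic notation refers to $L\to\infty$ with all other data fixed, and all statements are meant for sufficiently large $L$.

\begin{lemma}
The set $\cR$ satisfies the hypotheses of Theorem~\ref{thm:green}.
\end{lemma}

\begin{proof}
Only $(*)$ needs an argument. Let $U,U',Y,Z$ be as in $(*)$, where $R$ is a word in the generators of $P_i$ and $R'$ is a word in those of $P_{i'}$. Two solutions $(U_1,U_1')$ and $(U_2,U_2')$ in $P_i\times P_{i'}$ of the equation $U'=YUZ$ satisfy
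\[
U_1'(U_2')^{-1}=YU_1U_2^{-1}Y^{-1}\in P_{i'}\cap YP_iY^{-1}.
\]
So the equation has only finitely many solutions, unless $i=i'$ and $Y\in P_i$. There are finitely many pairs $Y,Z$, and one of $U,U'$ represents an element whose length tends to infinity with $L$. Hence $i=i'$ and $Y,Z\in P_i$.

Let $i=2$. Then $U=h^n$, $U'=h^{n'}$ and $YhY^{-1}=_Qh^e$ with $e=\pm1$. As $h^{n'-en}=_QYZ$, we have $n'-en=O(1)$. So $n'$ and $en$ have the same sign, which means that $YRY^{-1}=_QR'$.

Let $i=1$, and let $R$ be a cyclic shift of $w_j^{\pm1}$. Since $\Phi$ commutes with $F$, we may replace $Y$ and $Z$ by their components in $F$, which have bounded length. In the Cayley tree of $F$, the path that starts at $Y$ and reads $U$ and the path that starts at $1$ and reads $U'$ share a directed segment of length at least
\[
\mu\ell(R)-O(1)\ge2a_jL-O(1).
\]
This segment contains a syllable $y_j^{\pm l}$ together with a letter $b^{\pm1}$ on either side. Such a syllable occurs exactly once in the cyclic words $w_0^{\pm1},\dots,w_J^{\pm1}$. Let $g$ be the vertex at which it starts, and let $R''\in\cR$ be the cyclic shift that starts with this syllable. Then $YRY^{-1}$ and $R'$ are both equal to $gR''g^{-1}$.
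\end{proof}

We now pass to an alphabet $X\in\cX$. For $g\in\{b,h\}$ let $\tau(g):=\lim_n|g^n|_X/n$, which is positive, and set
\[
W_X:=2kL\,\tau(b).
\]
If $U$ is a subword of $R\in\cR$, then
\begin{equation}\label{eq:length}
|U|_X=\tau\cdot\ell(U)+o(\ell(R)),
\end{equation}
where $\tau=\tau(h)$ if $R$ is a power of $h$, and $\tau=\tau(b)$ otherwise. For powers of $h$ or of $b$ this is clear. Any other $U$ is a product of boundedly many powers of $b$ and letters $y_j^{\pm1}$. Its prefixes form a uniform quasi-geodesic in $\Cay(Q,X)$. By the stability of quasi-geodesics, the $X$-lengths of the factors therefore add up to $|U|_X+O(1)$, and~\eqref{eq:length} follows. In particular,
\begin{equation}\label{eq:R}
|R|_X=(1+o(1))a_jW_X\quad\text{for cyclic shifts $R$ of $w_j^{\pm1}$},
\end{equation}
while $|h^{2L^3}|_X$ has order $L^3$.

Geodesic words of a central extension need not be quasi-geodesic in $Q$, so we have to work with a wider class of words. Call a word over $X$ \emph{tame} if it is a concatenation of at most $L^3$ words that are geodesic in $Q$. Geodesic words are tame, and so are all words of length $O(L)$.

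\begin{lemma}\label{lem:track}
Let $\gamma$ be a word over $\cA$ that is geodesic or belongs to $\cR$, and let $\gamma_1,\dots,\gamma_r$ be prefixes of $\gamma$ of non-decreasing length, where $r=O(1)$. If $v$ is a tame word with $v=_Q\gamma$, then there are prefixes $v_1,\dots,v_r$ of $v$ of non-decreasing length and words $u_l$ over $X$ of length $O(\log L)$ such that $v_lu_l=_Q\gamma_l$.
\end{lemma}

\begin{proof}
In a space with $\delta$-slim triangles, repeated bisection shows that a geodesic lies within $\delta\lceil\log_2n\rceil$ of any concatenation of $n$ geodesics with the same endpoints. The prefixes of $\gamma$ form a uniform quasi-geodesic in $\Cay(Q,X)$, so $\gamma_1$ is within $O(\log L)$ of the path $v$. This gives $v_1$ and $u_1$. Next apply the same argument to the part of $\gamma$ after $\gamma_1$, and to the path that starts at $\gamma_1$, reads $u_1^{-1}$ and then follows the rest of $v$. If the point found near $\gamma_2$ lies on the initial piece $u_1^{-1}$, take $v_2=v_1$. We continue in this way for the bounded number of steps required.
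\end{proof}

\begin{lemma}\label{lem:split}
Let $v$ be a tame word that represents a non-trivial element of $\cK$. Then $v$ is freely equal to $p\beta p^{-1}v'$ for some words $p,\beta,v'$ over $X$ such that $\beta=_QR$ for some $R\in\cR$ and
\[
\ell(v')\le\ell(v)-(1-\eps/4)\,\ell(\beta).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:green} to a geodesic word over $\cA$ for this element, and apply Lemma~\ref{lem:track} to the two ends of the resulting subword. We obtain a word $R=UU''\in\cR$ with $\ell(U'')<23\mu\ell(R)$, a factorization $v=v_1v_2v_3$, and words $u_1,u_2$ of length $O(\log L)$ with $u_1v_2u_2=_QU$. Let $u$ be a geodesic word over $X$ for $U''$, and put
\[
p:=v_1u_1^{-1},\qquad\beta:=u_1v_2u_2u,\qquad v':=v_1u_1^{-1}u^{-1}u_2^{-1}v_3.
\]
Then $v$ is freely equal to $p\beta p^{-1}v'$, and $\beta=_QR$. By~\eqref{eq:length} we have $\ell(u)\le(23\mu+o(1))|R|_X$. Since $|R|_X\le\ell(\beta)$, it follows that
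\[
\ell(v')+\ell(\beta)=\ell(v)+2\ell(u)+O(\log L)\le\ell(v)+47\mu\,\ell(\beta).
\]
It remains to note that $47\mu\le\eps/4$.
\end{proof}

\section{The proof of Lemma~\ref{lem:step}}\label{sec:step}

For the algebraic assertions of the lemma we rely on group-theoretic Dehn filling. A hyperbolic group is hyperbolic relative to any finite almost malnormal family of quasiconvex subgroups~\cite[Theorem~7.11]{bow}. So the following theorem applies to our subgroups $P_1$ and $P_2$. Its first part is due to Osin~\cite[Theorem~1.1 and Corollary~1.2]{fill}, and its second part to Sun~\cite[Theorem~5.1]{sun}.

\begin{theorem}[Osin, Sun]\label{thm:fill}
Let the finitely generated group $Q$ be hyperbolic relative to $\{P_1,P_2\}$. There is a finite subset of $Q\setminus\{1\}$ such that, whenever $N_1\lhd P_1$ and $N_2\lhd P_2$ avoid it, the normal closure $\cK$ of $N_1\cup N_2$ has the following properties.
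\begin{enumerate}[(a)]
\item The groups $P_i/N_i$ embed in $Q/\cK$. If both are hyperbolic, then so is $Q/\cK$.
\item There are left transversals $S_i$ of $P_i\cK$ in $Q$ such that $\cK$ is the free product of the groups $sN_is^{-1}$ with $i\in\{1,2\}$ and $s\in S_i$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We take $\cK$ and $W_X$ from Section~\ref{sec:words}, with $L$ large enough for all of the finitely many $X\in\cX$. In particular $W_X\ge\rho$.

Apply Lemma~\ref{lem:split} to geodesic words, and use induction on $|g|_X$. This shows that every $g\in\cK$ is a product of conjugates of words $R_1,\dots,R_r\in\cR$ with
\begin{equation}\label{eq:sum}
|g|_X\ge(1-\eps/4)\sum_{l=1}^r|R_l|_X.
\end{equation}

\smallskip
\emph{The quotient.} Let $N_1$ be the normal closure of $w_0,\dots,w_J$ in $F$, and let $N_2:=\langle h^{2L^3}\rangle$. These groups are normal in $P_1$ and $P_2$, respectively. By~\eqref{eq:sum}, the length of a shortest non-trivial element of $\cK$ tends to infinity with $L$, so Theorem~\ref{thm:fill} applies. The group $P_2/N_2$ is finite. Every piece of $w_j$, in the classical sense, has length at most $a_jL+O(1)$, so $F/N_1$ is a $C'(1/6)$-group and hence hyperbolic. It contains a free group of rank two, because two basis elements do not occur in the relators. As $P_1/N_1=F/N_1\times\Phi$, the group $Q/\cK$ is non-elementary hyperbolic. Clearly $h$ has finite order in it.

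\smallskip
\emph{The lifts.} Let $E$ be any central extension of $Q$, and write ${}^g\xi$ for the action of $g\in Q$ on $\xi\in E$. We claim that any two $P_i$-equivariant homomorphic lifts $\eta_i\colon N_i\to E$, $i=1,2$, extend to an equivariant lift $\eta$ of $\cK$. By Theorem~\ref{thm:fill}(b), we can define a homomorphic lift by $\eta(sns^{-1}):={}^s\eta_i(n)$ for $s\in S_i$ and $n\in N_i$. Every $g\in Q$ can be written as $g=g_0sp$ with $g_0\in\cK$, $s\in S_i$ and $p\in P_i$. Then
\[
\eta(gng^{-1})=\eta(g_0)\;{}^s\eta_i(pnp^{-1})\;\eta(g_0)^{-1}={}^g\eta_i(n).
\]
Since the elements $gng^{-1}$ generate $\cK$, the claim follows.

We first apply the claim to $E=Q\times\ZZ^{J+1}$. The exponent sums of $y_0,\dots,y_J$, divided by $k(2k+1)$, define a $P_1$-invariant homomorphism $N_1\to\ZZ^{J+1}$. On $N_2$ we take the zero map. We obtain a $Q$-invariant homomorphism $\psi\colon\cK\to\ZZ^{J+1}$ with
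\[
\psi(w_j)=\be_j,\qquad\psi(h^{2L^3})=0.
\]

Next let $E$ be a central extension of $Q$ by $\langle z\rangle\cong\ZZ$. If $\tilde g\in E$ lifts $g\in Q$, then $p\mapsto{}^p\tilde g\,\tilde g^{-1}$ is a homomorphism from the centralizer of $g$ to $\langle z\rangle$ that vanishes on $g$. It follows that the finite group $\Phi$ acts trivially on the preimage of $F$. So any homomorphic lift of the free group $F$ restricts to a $P_1$-equivariant lift of $N_1$. It also follows that the centralizer of $h$ in $P_2$, in which $\langle h\rangle$ has finite index, fixes every lift $\tilde h$ of $h$. If this centralizer is all of $P_2$, then $\tilde h$ defines a $P_2$-equivariant lift of $\langle h\rangle$. If not, it has index two, and an element $p\in P_2$ outside it satisfies ${}^p\tilde h=\tilde h^{-1}z^n$ for some $n$. Then $p$ inverts $\tilde h^2z^{-n}$, and this element defines a $P_2$-equivariant lift of $\langle h^2\rangle$. In both cases we can restrict to $N_2$. By the claim, $\cK$ has an equivariant lift to $E$.

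\smallskip
\emph{Parts (a) and (b).} By~\eqref{eq:R} and the remark following it, every $R\in\cR$ satisfies $|R|_X\ge(1-o(1))W_X\max\{1,\|\psi(R)\|\}$. Together with~\eqref{eq:sum}, this proves (a).

For each basis element of $F$, fix a word over $X$ that represents it, independently of $L$. For a word $w$ in the basis, let $\hat w$ be the result of substituting these words. Let $\zeta_j$ be a geodesic word over $X$ for $b^{a_jL}$, and put
\[
\omega_j:=\prod_{l=1}^k\zeta_j\,\hat y_j^{\,2l-1}\,\zeta_j^{-1}\,\hat y_j^{\,2l}.
\]
Then $\omega_j=_Qw_j$ and $\ell(\omega_j)=(1+o(1))a_jW_X$, which proves (b).

In a central extension of $Q/\cK$, the words $\zeta_j$ and $\hat b^{a_jL}$ differ by a central element, and this element cancels in $\omega_j$. Hence $\omega_j\approx\hat w_j$. As both words represent a central element, we even have
\begin{equation}\label{eq:hat}
\hat R\approx\omega_j^e\quad\text{for every cyclic shift $R$ of $w_j^e$, where $e=\pm1$.}
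\end{equation}

\smallskip
\emph{Erasing one relator.} Let $\beta$ be a word over $X$ of length $O(L)$ with $\beta=_QR$, where $R$ is a cyclic shift of $w_j^e$. We claim that there is a word $\beta'$ with
\begin{equation}\label{eq:erase}
\beta'=_Q1,\qquad\beta'\approx\omega_j^{-e}\beta,\qquad\ell(\beta')\le(1+o(1))\ell(\beta).
\end{equation}
The letter $y_j^e$ occurs $r=k(2k+1)$ times in $R$. Let $\gamma_1,\dots,\gamma_r$ be the prefixes of $R$ that precede these occurrences, in order. Deleting all these letters leaves a freely trivial word, which is to say that
\begin{equation}\label{eq:delete}
\prod_{l=1}^r\gamma_l\,y_j^{-e}\,\gamma_l^{-1}=_FR^{-1}.
\end{equation}
Lemma~\ref{lem:track} provides prefixes $v_l$ of $\beta$, in order, and words $u_l$ of length $O(\log L)$ with $v_lu_l=_Q\gamma_l$. Let $\beta'$ arise from $\beta$ by inserting $u_l\hat y_j^{-e}u_l^{-1}$ after $v_l$, for each $l$. This adds $O(\log L)$ letters, whereas $\ell(\beta)\ge|R|_X$ has order $L$. The word $\beta'$ is freely equal to
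\[
\Bigl(\prod_{l=1}^r(v_lu_l)\,\hat y_j^{-e}\,(v_lu_l)^{-1}\Bigr)\beta.
\]
By~\eqref{eq:delete}, it is trivial in $Q$. In a central extension of $Q/\cK$, conjugation by $v_lu_l$ is the same as conjugation by $\hat\gamma_l$. So~\eqref{eq:delete} also gives $\beta'\approx\hat R^{-1}\beta$. In view of~\eqref{eq:hat}, this proves~\eqref{eq:erase}.

\smallskip
\emph{Part (c).} Let $v$ represent an element of $\cK$, with $\ell(v)\le\rho W_X=O(L)$. Apply Lemma~\ref{lem:split} to $v$, then to the resulting word $v'$, and so on. The lengths decrease, so all these words are tame, and we end with a word $\beta_0$ that is trivial in $Q$. Thus $v$ is freely equal to $\bigl(\prod_{l=1}^np_l\beta_lp_l^{-1}\bigr)\beta_0$, where $\beta_l=_QR_l\in\cR$ for $l\ge1$, and
\[
\sum_{l=0}^n\ell(\beta_l)\le\frac{\ell(v)}{1-\eps/4}\le(1+\eps/2)\,\ell(v).
\]
In particular $\ell(\beta_l)=O(L)$. So no $R_l$ is a power of $h$, and each $R_l$ is a cyclic shift of some $w_{j_l}^{e_l}$. Consequently
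\[
\psi(v)=\sum_{l=1}^ne_l\be_{j_l}\qquad\text{and}\qquad v\approx\beta_0\beta_1\cdots\beta_n,
\]
the latter because the $\beta_l$ are central in every central extension of $Q/\cK$.

If $\psi(v)=0$, replace each of $\beta_1,\dots,\beta_n$ in this product by the word given by~\eqref{eq:erase}. The central factors $\omega_{j_l}^{-e_l}$ cancel, so the resulting word $v'$ satisfies $v'\approx v$ and $v'=_Q1$. If the $\be_0$-coordinate of $\psi(v)$ is positive, then $j_l=0$ and $e_l=1$ for some $l$. Replacing only this $\beta_l$, we obtain a word $v'\approx v\omega_0^{-1}$. In both cases
\[
\ell(v')\le(1+o(1))(1+\eps/2)\,\ell(v)\le(1+\eps)\,\ell(v).\qedhere
\]
\end{proof}

\end{document}
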